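\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}

\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tdeg}{\deg_{\pm}}
\newcommand{\calL}{\mathcal L}

\begin{document}

\title{Smooth Boolean functions are hard to sign-represent:\\ the threshold degree of low-sensitivity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean function has sensitivity at most $s$ if no input has more than $s$ neighbors with the opposite value. Gopalan, Nisan, Servedio, Talwar and Wigderson showed that such functions have circuits of size $n^{O(s)}$. They asked for polynomial threshold representations of low degree, and for constant-depth threshold circuits of size $n^{O(s)}$. Huang's theorem gives a polynomial of degree $s^2$ that computes the function exactly. Matching only the sign is a far weaker demand, and degree $O(s)$ meets it for the standard examples on which Huang's theorem is tight.

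We show that in general the weaker demand saves almost nothing:
\begin{itemize}
\item There are functions on $n$ variables with sensitivity $n^{1/2+o(1)}$ and threshold degree $n^{1-o(1)}$. Hence the largest threshold degree of a sensitivity $s$ function is $s^{2-o(1)}$. The same holds for rational degree.
\item Sensitivity $s$ functions on $s^2$ variables can require depth-two majority circuits of size $2^{s^{2-o(1)}}$. The exponent $2$ is optimal, and size $n^{O(s)}$ is impossible at depth two.
\item Every kernel that realizes these functions as halfspaces has margin at most $2^{-s^{2-o(1)}}$.
\end{itemize}
The functions are obtained by iterating one finite gadget. The main step is an amplification theorem in which a DNF of small width on $k$ inputs raises the threshold degree lower bound by a factor of nearly $k$, in a way that can be repeated.
\end{abstract}

\section{Introduction}

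\subsection{Background and motivation}

The \emph{sensitivity} $s(f)$ of $f:\zo^n\to\zo$ is the maximum, over inputs $x$, of the number of coordinates whose flip changes $f(x)$. Gopalan, Nisan, Servedio, Talwar and Wigderson \cite{GNSTW} treated it as a discrete Lipschitz constant and studied how easy it makes a function to compute. They gave formulas of depth $O(s\log n)$ for sensitivity $s$ functions, and closed with three problems. These ask for $\mathsf{TC}_0$ circuits of size $n^{O(s)}$, for polynomial threshold representations of degree $\mathrm{poly}(s)$, and for $\F_2$ polynomials of degree $\mathrm{poly}(s)$.

Huang's proof of the Sensitivity Conjecture supplied upper bounds for the last two. Write $\deg(f)$ for the degree of $f$ as a real multilinear polynomial.

\begin{Thm}[\cite{Huang}]\label{thm:huang}
Every Boolean function satisfies $\deg(f)\le s(f)^2$.
\end{Thm}

An OR of $s$ disjoint ANDs of size $s$ shows that this is tight, over the reals and over $\F_2$. That example says little about threshold representations. The \emph{threshold degree} $\tdeg(f)$ is the least degree of a real polynomial that is positive on $f^{-1}(1)$ and negative on $f^{-1}(0)$. Summing the terms of a DNF shows that threshold degree is at most DNF width, and likewise at most CNF width. So the example has threshold degree at most $s$, and the following question remains.

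\begin{Prob}\label{prob:main}
What is the least exponent $c$ such that $\tdeg(f)\le s(f)^{c+o(1)}$ for all $f$?
\end{Prob}

There is good reason to guess $c=1$. In Jackson's theorem, the degree needed to approximate a continuous function is linear in its Lipschitz constant. On the cube, sensitivity $s$ functions have $\ell_2$ approximations of degree $O(s)$ \cite{GSTW}. The value at every point is the majority value under noise of rate about $1/s$ \cite{GNSTW}, and such noise damps the Fourier levels above $s$. Finally, $\tdeg(f)=O(s(f))$ does hold for monotone functions \cite{Nisan91} and when one of the two one-sided sensitivities is constant \cite{ABG}, since these functions have a DNF or CNF of width $O(s(f))$.

A linear bound would explain the circuits of \cite{GNSTW} in the simplest possible way. Every sensitivity $s$ function would be a single threshold gate over $n^{O(s)}$ monomials. This would solve the $\mathsf{TC}_0$ problem, and linear programming would learn these functions in time $n^{O(s)}$ under every distribution.

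\subsection{Our Results}

We show that the answer to Problem~\ref{prob:main} is $c=2$.

\begin{Thm}\label{thm:main}
For every $\delta>0$ and all sufficiently large $n$, there is $f:\zo^n\to\zo$ with
\[ s(f)\le n^{1/2+\delta}\qquad\text{and}\qquad \tdeg(f)\ge n^{1-\delta}. \]
\end{Thm}

Both exponents are optimal, the first by Theorem~\ref{thm:huang}. Thus, below degree $s^{2-o(1)}$, no polynomial need approximate a sensitivity $s$ function pointwise any better than the constant $1/2$ does.

The \emph{rational degree} of $f$ is the least $d$ such that $f=p/q$ on the cube, with $p,q$ of degree at most $d$ and $q$ nowhere zero.

\begin{Cor}\label{cor:main}
The maximum threshold degree and the maximum rational degree of a function of sensitivity at most $s$ are both $s^{2-o(1)}$.
\end{Cor}

The lower bound is not tied to low-degree monomials as the features.

\begin{Thm}\label{thm:circuits}
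For every $\delta>0$ and all sufficiently large $s$, the following hold with $n=s^2$.
\begin{enumerate}
\item Some $n$-variable function of sensitivity at most $s$ is neither a majority of fewer than $2^{s^{2-\delta}}$ linear threshold functions, nor the sign of a linear combination of fewer than $2^{s^{2-\delta}}$ parities.
\item Suppose $\zo^n$ is mapped to unit vectors so that every function of sensitivity at most $s$ becomes a homogeneous halfspace with margin $\gamma$. Then $\gamma\le 2^{-s^{2-\delta}}$.
\end{enumerate}
Conversely, for every $n$, all sensitivity $s$ functions have both representations in item 1 with size $2^{O(s^2)}$.
\end{Thm}

For $n=s^2$, the formulas of \cite{GNSTW} have size $2^{O(s\log s)}$. So majority circuits that match this bound need depth at least three. We do not settle the $\mathsf{TC}_0$ problem at larger depth, nor the exponent relating sensitivity to decision tree depth.

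The proof alternates two kinds of layer, each with roughly $k$ inputs. The first is an arbitrary function whose input is written three times. It has sensitivity $1$ on its $0$-inputs and about $k$ on its $1$-inputs. The second is a monotone DNF of small width, for which the two sides are roughly exchanged. Together they multiply sensitivity by only about $k$. We show that \emph{each} layer multiplies our lower bound on threshold degree by about $k$.

The DNF has tiny threshold degree itself, so this gain has to be paid for by a stronger property of the function beneath it. We keep track of two degrees $T\le D$. Below degree $T$, polynomials cannot distinguish a distribution on $1$-inputs from one on $0$-inputs. Below degree $D$, the same is true if the second distribution may have a small negative part. The first layer makes that negative part exponentially small. The second treats it as a perturbation and multiplies both $T$ and $D$ by nearly $k$. The ratio $D/T$ is preserved, which allows the process to continue.

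\subsection{Related Work}

Bun and Thaler \cite{BT} gave functions whose \emph{approximate} degree is nearly quadratic in their certificate complexity, and hence in their sensitivity. This is the closest earlier separation. Its mechanism cannot work for threshold degree, which never exceeds certificate complexity. We know of no earlier superlinear separation of threshold degree from sensitivity.

Writing the input three times is the desensitization of Ben-David, Hatami and Tal \cite{BHT}. They followed it by an OR to separate decision tree depth from sensitivity by a power of three; see \cite{Pabbaraju} for certificate complexity. Balancing with an OR goes back to Rubinstein \cite{Rubinstein}. A different recursive construction has recently shown that block sensitivity can be superquadratic in sensitivity \cite{OpenAI}. For recent work on rational degree, see \cite{KKWY}.

Our two-degree notion of hardness is modeled on Sherstov's work \cite{She18}, which uses one-sided rational approximation with separate numerator and denominator degrees to amplify threshold degree through an OR. Cancelling unwanted mass by a tensor power is a standard device in that literature. Iterated amplification is due to Bun and Thaler \cite{BT} for approximate degree and to Sherstov and Wu \cite{SW} for threshold degree, in both cases for $\mathsf{AC}_0$. The view of dual polynomials as secret sharing schemes is from \cite{BIVW}. The one substantial result we import for Theorem~\ref{thm:main} is Sherstov's lower bound for CNFs of constant width \cite{She22}.

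\subsection{Preliminaries}

Let $s_b(f)$ be the maximum sensitivity of an input in $f^{-1}(b)$. We write $g\circ f$ for $g$ applied to copies of $f$ on disjoint variables. Then $s(g\circ f)\le s(g)s(f)$.

We regard functions $\phi:\zo^n\to\R$ as signed measures, and set $\langle\phi,p\rangle=\sum_x\phi(x)p(x)$. For an integer $D\ge0$, write
\[ \phi\equiv_D\phi' \quad\text{if}\quad \langle\phi,p\rangle=\langle\phi',p\rangle \text{ for every polynomial $p$ of degree less than $D$.} \]
Equivalently, $\phi$ and $\phi'$ have the same marginal on every set of fewer than $D$ coordinates. If $D\ge1$, they have the same total mass.

Checking monomials shows that $\phi\equiv_D0$ and $\phi'\equiv_{D'}0$ imply $\phi\otimes\phi'\equiv_{D+D'}0$. In particular, replacing factors of a tensor product by $\equiv_D$-equivalent ones gives an $\equiv_D$-equivalent product. We use these facts freely, together with the following one.

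\begin{Lem}\label{lem:lift}
Let $\kappa_\sigma$, for $\sigma$ in a finite set $\Sigma$, be pairwise $\equiv_T$-equivalent distributions on $\zo^n$. Suppose that $z:\Sigma^m\to\R$ has zero marginal on every set of fewer than $r$ coordinates. Then
\[ \sum_{\sigma\in\Sigma^m}z(\sigma)\,\kappa_{\sigma_1}\otimes\cdots\otimes\kappa_{\sigma_m}\equiv_{rT}0. \]
\end{Lem}
\begin{proof}
A monomial of degree less than $rT$ has degree at least $T$ in fewer than $r$ of the $m$ blocks. Its expectation under $\bigotimes_i\kappa_{\sigma_i}$ therefore depends on fewer than $r$ coordinates of $\sigma$. Summing against $z$ gives zero.
\end{proof}

\section{Structural properties of hard functions}

\subsection{Hardness at two degrees}

\begin{Def}\label{def:hard}
Let $1\le T\le D$ be integers and let $\eps>0$. A function $f$ is \emph{$(T,D,\eps)$-hard} if there are a distribution $\alpha$ on $f^{-1}(1)$, a distribution $\beta$ on $f^{-1}(0)$, and a signed measure $\rho$ on $f^{-1}(0)$ such that
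\[ \alpha\equiv_T\beta,\qquad \alpha\equiv_D\rho,\qquad \rho\ge-\eps\beta\ \text{ pointwise}. \]
\end{Def}

We allow $\eps>1$. For example, parity on $K$ bits is $(1,K,2)$-hard: take $\alpha$ uniform on the odd strings and $\beta=\rho$ uniform on the even ones.

\begin{Lem}\label{lem:basic}
Let $f$ be $(T,D,\eps)$-hard.
\begin{enumerate}
\item We have $\tdeg(f)\ge T$.
\item If $f$ is obtained from $f'$ by identifying variables, then $f'$ is $(T,D,\eps)$-hard.
\end{enumerate}
\end{Lem}
\begin{proof}
A polynomial that sign-represents $f$ has positive mean under $\alpha$ and negative mean under $\beta$. This proves item 1. For item 2, push $\alpha,\beta,\rho$ forward along the map that duplicates coordinates. Pulling a polynomial back along this map does not raise its degree.
\end{proof}

Given $\alpha,\beta,\rho$ as in Definition~\ref{def:hard}, we always put
\[ \nu=\frac{\rho+\eps\beta}{1+\eps},\qquad \lambda=\frac{\alpha+\eps\beta}{1+\eps}. \]
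Since $\rho$ has mass $1$, the measure $\nu$ is a distribution on $f^{-1}(0)$. We have
\begin{equation}\label{eq:states}
\lambda\equiv_D\nu,\qquad \alpha\equiv_T\beta\equiv_T\nu,\qquad \rho=\nu+\eps(\nu-\beta).
\end{equation}
One can read this as a way of hiding a bit. A $0$ is sent as $\nu$ and always arrives. A $1$ is sent as $\lambda$ and is lost with probability $\eps/(1+\eps)$. The bit sent is hidden below degree $D$, and the loss is hidden below degree $T$.

\subsection{Narrow DNFs}

\begin{Thm}[Sherstov \cite{She22}]\label{thm:sherstov}
For every $\delta>0$ there is $w_0$ such that, for all sufficiently large $k_0$, some CNF $C$ of width at most $w_0$ on $k_0$ variables has the following property. Every real polynomial $p$ with $|p|\le1/3$ on $C^{-1}(0)$ and $p\ge2/3$ on $C^{-1}(1)$ has degree at least $k_0^{1-\delta}$.
\end{Thm}

We need a dual version for a monotone formula, which remains valid when some variables are stuck at $0$. It follows by duality and a change of encoding, given in the appendix.

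\begin{Lem}\label{lem:dnf}
For every $\delta>0$ and all sufficiently large $K$, there is a monotone DNF $F$ of width $w=O_\delta(\log K)$ on $k$ variables, where $K\le k\le K^{1+\delta}$, with the following property. For every $B\subseteq[k]$ with $|B|<K$, there are distributions $\Phi_0,\Phi_1$ on strings that vanish on $B$ such that
\[ \Phi_0\equiv_K\Phi_1,\qquad \Pr_{\Phi_1}[F=1]=1,\qquad \Pr_{\Phi_0}[F=0]\ge1/2. \]
\end{Lem}

\section{Hardness amplification}

\subsection{Reducing the error}

The first layer multiplies both degrees and makes $\eps$ exponentially small. The function used here needs no structure; only its number of inputs matters.

\begin{Thm}\label{thm:reduce}
For every $r\ge2$ there is $g:\zo^t\to\zo$, with $t=O(r\log^2r)$, such that $g\circ f$ is $(rT,rD,2^{-r})$-hard whenever $f$ is $(T,D,2)$-hard.
\end{Thm}

The function $g$ decodes Shamir's secret sharing scheme \cite{Shamir} in the presence of erasures. Let $b=\lceil\log_2(3r+1)\rceil$. Identify $\zo^b$ with a field $\F$, and fix distinct nonzero $\theta_1,\dots,\theta_{3r}\in\F$. Let $c$ be the least integer with $b(2/3)^c\le2^{-8}$, and put $t=6rbc$.

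\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf The decoder $g$}\\
{\bf Input:} $3r$ \emph{shares}. A share consists of $b$ pairs of \emph{rails}. The two rails of a pair are numbered $0$ and $1$, and each holds $c$ bits.
\begin{enumerate}
\item Call a share \emph{readable} if in each of its pairs exactly one rail contains a $1$. The numbers of these rails spell an element of $\F$.
\item If at most $r$ shares are readable, output $0$.
\item Otherwise, interpolate a polynomial $P$ of degree at most $r$ through the first $r+1$ readable shares, taking share $i$ as $P(\theta_i)$. Output $1$ if and only if $P(0)=1$.
\end{enumerate}
\end{minipage}}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Here $\lambda=(\alpha+2\beta)/3$. For $a\in\F$, let $\Lambda_a$ be the following product distribution on the inputs to the $2bc$ copies of $f$ in one share. The copies on the $b$ rails spelling $a$ receive $\lambda$, and all others receive $\nu$. By \eqref{eq:states}, the $\Lambda_a$ are pairwise $\equiv_D$-equivalent.

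Say that the share is \emph{erased} if, on one of the rails spelling $a$, all $c$ copies draw from $\beta$. An erased share is unreadable, and any other share is read as $a$. The probability $\eta$ of erasure does not depend on $a$, and $0<\eta\le2^{-8}$. Let $\Lambda_{a,1}$ and $\Lambda_{a,0}$ be $\Lambda_a$ conditioned on erasure and on no erasure. These are mixtures of products of $\alpha,\beta,\nu$, so they are all $\equiv_T$-equivalent.

For $\sigma\in\zo$ and $v:\zo^{3r}\to\R$, define
\[ S_\sigma[v]=\E_{P,e}\Big[v(e)\bigotimes_{i=1}^{3r}\Lambda_{P(\theta_i),e_i}\Big]. \]
Here $P$ is a uniformly random polynomial of degree at most $r$ with $P(0)=\sigma$. The bits $e_i$ are independent of each other and of $P$, and have mean $\eta$. Any $r$ of the values $P(\theta_i)$ are uniform and independent, so Lemma~\ref{lem:lift} applied to the $\Lambda_a$ gives
\begin{equation}\label{eq:highlevel}
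S_0[1]\equiv_{rD}S_1[1].
\end{equation}

Let $\chi_I(e)=\prod_{i\in I}(e_i-\eta)/\sqrt{\eta(1-\eta)}$ and $v^{\le r}=\sum_{|I|\le r}\E[v\chi_I]\chi_I$. Weighting the law of $e$ by $v$ or by $v^{\le r}$ gives the same marginals on any $r$ coordinates. So Lemma~\ref{lem:lift} applied to the $\Lambda_{a,e}$ gives
\begin{equation}\label{eq:lowlevel}
S_0[v^{\le r}]\equiv_{rT}S_1[v].
\end{equation}

Let $\varphi(e)$ be the indicator that at least $2r$ shares are erased. Then $S_1[1-\varphi]$ is supported on $1$-inputs of $g\circ f$, while $S_1[\varphi]$ and every $S_0[v]$ are supported on $0$-inputs. We have $\E\varphi\le2^{3r}\eta^{2r}$ and $\chi_I^2\le\eta^{-|I|}$. Hence, pointwise,
\[ |\varphi^{\le r}|\le2^{3r}\eta^{-r}\,\E\varphi\le(64\eta)^r\le4^{-r}. \]
Now set
\[ \alpha^*=S_1[1-\varphi],\qquad \rho^*=S_0[1]-S_1[\varphi],\qquad
\beta^*=2^rS_1[\varphi]+S_0\big[1-(2^r+1)\varphi^{\le r}\big]. \]
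Both terms of $\beta^*$ are nonnegative, so $\rho^*\ge-2^{-r}\beta^*$. Equation \eqref{eq:highlevel} gives $\alpha^*\equiv_{rD}\rho^*$, and \eqref{eq:lowlevel} gives $\alpha^*\equiv_{rT}\beta^*$. Dividing all three measures by their common mass $1-\E\varphi>0$ completes the proof.
\end{proof}

\subsection{Amplification by a narrow DNF}

Fix $K,k,F$ as in Lemma~\ref{lem:dnf}. On $M=k+4K$ variables, define
\[ G(y,u,v)=F(y)\vee\bigvee_{j=1}^{2K}(u_j\wedge\neg v_j). \]
We call these variables \emph{slots}, and we call $(u_j,v_j)$ a \emph{pair}. Note that $M\ge5$.

\begin{Thm}\label{thm:amplify}
If $\psi$ is $(T,D,\eps)$-hard with $D\ge KT$ and $\eps=2^{-6M}$, then $(\neg G)\circ\psi$ is $(KT,KD,2)$-hard.
\end{Thm}

For the rest of this subsection, let $\alpha,\beta,\rho,\nu,\lambda$ be the measures associated with $\psi$. A \emph{word} assigns one of the three symbols $\alpha,\beta,\nu$ to each slot, and stands for the corresponding product distribution. On its support, $G\circ\psi$ is constant and equals $G$ evaluated at the indicator of the slots carrying $\alpha$. The word is \emph{accepting} if this value is $1$, and \emph{rejecting} otherwise. Its \emph{pattern} is the set of slots carrying $\beta$. Let $\calL$ be the family of sets of fewer than $K$ slots.

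A \emph{combination} $X$ is a formal real linear combination of words. We expand $\lambda$ and $\rho$ in terms of $\alpha,\beta,\nu$ whenever they occur. Write $\|X\|$ for the sum of the absolute values of the coefficients. Write $X^-$ for the combination formed by the absolute values of the negative coefficients. As measures, $X\ge-X^-$.

The first lemma produces a relation of degree $KD$ for each pattern in $\calL$. The formula $F$ gives the main part of the relation. The pairs move the small remainder to the accepting side.

\begin{Lem}\label{lem:relation}
For every $B\in\calL$, there are combinations with $X_B\equiv_{KD}Y_B+R_B$ such that:
\begin{enumerate}
\item $X_B$ is a convex combination of rejecting words with pattern $B$;
\item $Y_B$ uses only accepting words with pattern $B$, and $\|Y_B^-\|\le1$;
\item $R_B$ uses only accepting words, and $\|R_B\|\le8M\eps\,3^M$.
\end{enumerate}
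\end{Lem}
\begin{proof}
Take $\Phi_0,\Phi_1$ from Lemma~\ref{lem:dnf} for the set of $y$-slots in $B$, and let $a=\Pr_{\Phi_0}[F=0]\ge1/2$. For $y\in\zo^k$ vanishing on $B$, define a word $\omega(y)$ as follows. Put $\beta$ on $B$. Put $\alpha$ on each slot with $y_i=1$, and on both slots of each pair disjoint from $B$. Put $\nu$ everywhere else. No term $u_j\wedge\neg v_j$ is satisfied, so $\omega(y)$ is accepting exactly when $F(y)=1$.

Obtain $\omega'(y)$ by replacing $\alpha$ with $\lambda$ in the $y$-slots. Then $\|\omega'(y)-\omega(y)\|\le2k\eps$. Since $\lambda\equiv_D\nu$, Lemma~\ref{lem:lift} gives
\[ \sum_y(\Phi_1-\Phi_0)(y)\,\omega'(y)\equiv_{KD}0. \]
After division by $a$, this reads $X_B\equiv_{KD}Y_B+Z$, where
\begin{gather*}
X_B=\frac1a\sum_{F(y)=0}\Phi_0(y)\,\omega(y),\qquad
Y_B=\frac1a\sum_{F(y)=1}(\Phi_1-\Phi_0)(y)\,\omega(y),\\
Z=\frac1a\sum_y(\Phi_1-\Phi_0)(y)\,\big(\omega'(y)-\omega(y)\big).
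\end{gather*}
Items 1 and 2 hold, because $\|Y_B^-\|\le(1-a)/a\le1$. Also $\|Z\|\le8k\eps$.

Fix $K$ pairs disjoint from $B$. Every word of $Z$ carries $\alpha$ on all their slots, so $Z=Z'\otimes(\alpha\otimes\alpha)^{\otimes K}$ for some $Z'$. Define
\[ R_B=Z'\otimes\Big[(\alpha\otimes\alpha)^{\otimes K}-\big(\alpha\otimes(\alpha-\rho)\big)^{\otimes K}\Big]. \]
Since $\alpha-\rho\equiv_D0$, we have $R_B\equiv_{KD}Z$. In the bracket, the word consisting only of $\alpha$ cancels. Every other word has a pair equal to $(\alpha,\nu)$ or $(\alpha,\beta)$, which makes it accepting. Finally, $\|R_B\|\le8k\eps(2+2\eps)^K\le8M\eps\,3^M$.
\end{proof}

The second lemma says that, below degree $KT$, a word with pattern in $\calL$ is almost determined by that pattern. This is so whether it accepts or rejects. Let $\kappa_A$ be the word with $\beta$ on the set $A$ and $\nu$ elsewhere. Let $e_B$, for $B\in\calL$, be the standard basis of $\R^{\calL}$. Put $\xi=4M\eps\,3^M\le1/2$.

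\begin{Lem}\label{lem:profile}
There is a linear map $\Pi$ from combinations to $\R^{\calL}$ such that:
\begin{enumerate}
\item $X\equiv_{KT}\sum_{B\in\calL}\Pi(X)_B\,\kappa_B$ for every combination $X$;
\item $\|\Pi(\omega)\|_1\le2\cdot3^M$ for every word $\omega$;
\item $\|\Pi(\omega)-e_B\|_1\le\xi$ for every word $\omega$ with pattern $B\in\calL$.
\end{enumerate}
\end{Lem}
\begin{proof}
In $\kappa_A$, write each $\beta$ as $\nu+(\beta-\nu)$ and expand. A term with at least $K$ factors $\beta-\nu$ is $\equiv_{KT}0$. Dropping such terms and expanding the others shows that item 1 holds for $\kappa_A$ with
\[ \Pi(\kappa_A)=\sum_{S\subseteq A,\ |S|<K}\ \sum_{B\subseteq S}(-1)^{|S\setminus B|}e_B. \]
This vector has norm at most $3^M$, and it equals $e_A$ when $A\in\calL$.

Now let $\omega$ be any word, with pattern $A$. Replace each $\alpha$ by $\rho=\nu+\eps(\nu-\beta)$. The result is a combination of words $\kappa_{A'}$, and we let $\Pi(\omega)$ be its image under the map just defined. The replacement preserves $\equiv_D$, and $D\ge KT$, so item 1 holds. The resulting combination differs from $\kappa_A$ in norm by at most $(1+2\eps)^M-1\le4M\eps$. Thus $\|\Pi(\omega)-\Pi(\kappa_A)\|_1\le\xi$, which gives items 2 and 3.
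\end{proof}

We now add up the relations for all $B\in\calL$. Every pattern then has substantial weight, which leaves room to correct the errors exactly.

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Let
\[ X=\sum_{B\in\calL}X_B,\qquad V=\sum_{B\in\calL}(Y_B^-+R_B^-),\qquad W=X-V/2. \]
We claim that some nonnegative combination $\Gamma$ of accepting words satisfies $\Gamma\equiv_{KT}W$.

Define $z\in\R^{\calL}$ by $z_B=1-\|Y_B^-\|/2$, so that $z_B\in[1/2,1]$. Lemmas~\ref{lem:relation} and~\ref{lem:profile}, with $|\calL|\le2^M$, give
\[ \|\Pi(W)-z\|_1\le2^M\big(\tfrac32\xi+8M\eps\,9^M\big)\le14M\eps\,18^M. \]
In particular, $\|\Pi(W)\|_1\le2\cdot2^M$.

For $B\in\calL$, choose a pair disjoint from $B$, and obtain a word $\tau_B$ from $\kappa_B$ by putting $\alpha$ in the first slot of that pair. This word is accepting and has pattern $B$. The matrix with columns $\Pi(\tau_B)$ is therefore $I+\Delta$, where $\Delta$ has $\ell_1$ operator norm at most $\xi\le1/2$. Let $q=(I+\Delta)^{-1}\Pi(W)$. Then
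\[ \|q-\Pi(W)\|_1\le2\xi\,\|\Pi(W)\|_1\le16M\eps\,6^M. \]
Consequently $\|q-z\|_1\le30M(18/64)^M<1/2$, using $M\ge5$. So $q$ is nonnegative. The combination $\Gamma=\sum_Bq_B\tau_B$ has $\Pi(\Gamma)=\Pi(W)$, and the claim follows from item 1 of Lemma~\ref{lem:profile}.

Finally, set
\[ \alpha^*=\frac{X}{|\calL|},\qquad \beta^*=\frac{\Gamma+V/2}{|\calL|},\qquad
\rho^*=\frac1{|\calL|}\sum_{B\in\calL}(Y_B+R_B). \]
The distribution $\alpha^*$ uses only rejecting words, so it is supported on $1$-inputs of $(\neg G)\circ\psi$. The other two measures are supported on $0$-inputs. The claim gives $\beta^*\equiv_{KT}\alpha^*$. In particular, the nonnegative measure $\beta^*$ has mass $1$. Lemma~\ref{lem:relation} gives $\rho^*\equiv_{KD}\alpha^*$, and $\rho^*\ge-V/|\calL|\ge-2\beta^*$.
\end{proof}

\section{Low sensitivity functions of large threshold degree}

For $\phi:\zo^m\to\zo$, follow \cite{BHT} and define $\phi^\sharp:\zo^{3m}\to\zo$ by
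\[ \phi^\sharp(x,x',x'')=1\quad\text{if and only if}\quad x=x'=x''\ \text{ and }\ \phi(x)=1. \]
Distinct $1$-inputs of $\phi^\sharp$ are at distance at least $3$. No point is adjacent to two of them, so $s_0(\phi^\sharp)\le1$.

Let $g$ and $t$ come from Theorem~\ref{thm:reduce} with $r=6M$, and let $g_2(x,x')=g(x)\wedge\neg g(x')$. Our gadget is
\[ h=\neg\Big(F(g^\sharp,\dots,g^\sharp)\ \vee\ \bigvee_{j=1}^{2K}g_2^\sharp\Big), \]
where the $k+2K$ inner functions read disjoint blocks of variables. It has $3Mt$ inputs. The negations in $G$ have been placed inside $g_2^\sharp$, so that $\neg h$ is a \emph{monotone} DNF in the inner functions.

\begin{Lem}\label{lem:gadget}
We have $s(h)\le\max(k+2K,\,6tw)$. If $f$ is $(T,KT,2)$-hard, then $h\circ f$ is $(T',KT',2)$-hard for $T'=KrT$.
\end{Lem}
\begin{proof}
Consider an input where the DNF is false. A sensitive flip must turn an inner function from $0$ to $1$, and each of the $k+2K$ blocks contains at most one such flip. Where the DNF is true, fix a true term. A sensitive flip must lie in one of its at most $w$ blocks, each of which has at most $6t$ variables.

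By Theorem~\ref{thm:reduce}, $g\circ f$ is $(rT,KrT,2^{-6M})$-hard. By Theorem~\ref{thm:amplify}, $(\neg G)\circ g\circ f$ is $(KrT,K^2rT,2)$-hard. This function is obtained from $h\circ f$ by identifying the three copies of each variable. Now apply Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta>0$. We have $K\le r\le30K^{1+\delta}$, $t=O(r\log^2r)$ and $w=O_\delta(\log K)$. So we can fix $K$ large enough that $s(h)\le K^{1+4\delta}$ and $h$ has at most $K^{2+4\delta}$ inputs.

Let $f_0$ be parity on $K$ bits, and let $f_{\ell+1}=h\circ f_\ell$. Induction with Lemma~\ref{lem:gadget} shows that $f_\ell$ is $((Kr)^\ell,K(Kr)^\ell,2)$-hard. Hence
\[ \tdeg(f_\ell)\ge K^{2\ell},\qquad s(f_\ell)\le K^{1+(1+4\delta)\ell}, \]
and $f_\ell$ has at most $K^{1+(2+4\delta)\ell}$ variables. Given $n$, take the largest $\ell$ for which this last quantity is at most $n$, and add dummy variables. The resulting function has threshold degree $\Omega_\delta(n^{1-2\delta})$ and sensitivity $O_\delta(n^{1/2+\delta})$. Running the argument with $\delta/3$ in place of $\delta$ proves the theorem.
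\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Both measures are at most $\deg(f)\le s^2$. If $f=p/q$, then $(2p-q)q$ sign-represents $f$, so rational degree is at least half of threshold degree. Apply Theorem~\ref{thm:main} with $n=\lfloor s^{2/(1+2\delta)}\rfloor$, for arbitrarily small $\delta$.
\end{proof}

\section{Depth-two circuits and margins}

Given $f:\zo^m\to\zo$, define a function on $4m$ variables by
\[ f^*(x,z,z')=f\big(x_{1,z_1}\oplus z'_1,\ \dots,\ x_{m,z_m}\oplus z'_m\big),\qquad x\in\zo^{[m]\times\zo},\ \ z,z'\in\zo^m. \]
The inner function has sensitivity $3$, so $s(f^*)\le3s(f)$. Let $A$ be the sign matrix of $f^*$, with rows $(z,z')$ and columns $x$. Its \emph{discrepancy} is $\mathrm{disc}(A)=\min_\mu\max_R|\sum_{(i,j)\in R}\mu(i,j)A_{ij}|$, where $\mu$ ranges over distributions and $R$ over rectangles. We use four known results.

\begin{itemize}
\item A linear combination of parities that sign-represents $f^*(x,z,0)$ has at least $2^{\tdeg(f)}$ terms \cite{KP}.
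\item We have $\mathrm{disc}(A)\le2^{-\tdeg(f)/2}$ \cite{She11}.
\item If $f^*$ is a majority of $N$ linear threshold functions, then $\mathrm{disc}(A)\ge(mN)^{-O(1)}$ \cite{Nisan93,She09}.
\item If unit vectors $a_i,b_j$ satisfy $A_{ij}\langle a_i,b_j\rangle\ge\gamma$ for all $i,j$, then $\gamma\le8\,\mathrm{disc}(A)$ \cite{LS}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
By Theorem~\ref{thm:main}, for large $s$ there is $f$ on $m\le s^2/4$ variables with $s(f)\le s/3$ and $\tdeg(f)\ge s^{2-\delta/2}$. Then $s(f^*)\le s$, and the first three results give item 1. Every row of $A$ is a restriction of $f^*$ and so has sensitivity at most $s$. The second and fourth results therefore give item 2. In both cases we pad to $s^2$ variables.

For the converse, let $f$ have sensitivity $s$. By Theorem~\ref{thm:huang}, $(-1)^f$ has degree at most $s^2$, so its Fourier coefficients are integer multiples of $2^{-s^2}$. By Parseval's identity, $2^{s^2}(-1)^f$ is then a sum of at most $4^{s^2}$ signed parities, each on at most $s^2$ variables. Each such parity is a sum of $O(s^2)$ linear threshold functions with values $\pm1$.
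\end{proof}

\section{Conclusion (and more open problems)}

Real degree, approximate degree, rational degree and threshold degree all have the same worst-case exponent, $2$, in terms of sensitivity. In particular, the $n^{O(s)}$ circuits of \cite{GNSTW} cannot be replaced by a vote over parities or over threshold gates. Several questions remain.

\begin{enumerate}
\item Do sensitivity $s$ functions have threshold circuits of size $n^{O(s)}$ at some constant depth? Even size $2^{s^{2-\Omega(1)}}$ would be interesting.
\item Can a matrix whose rows are sensitivity $s$ functions on $\mathrm{poly}(s)$ variables have sign-rank $2^{s^{2-o(1)}}$? Theorem~\ref{thm:circuits} bounds only the margin.
\item Is the $o(1)$ in Corollary~\ref{cor:main} necessary, or can threshold degree be $\Omega(s^2)$?
\item Is every sensitivity $s$ function constant on a subcube of codimension $O(s^2)$? The fixed coordinates of such a subcube meet every monomial of top degree. A positive answer would thus lower the decision tree bound from $O(s^6)$ to $O(s^4)$.
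\end{enumerate}

\begin{thebibliography}{KKWY26}

\bibitem[ABG+14]{ABG}
A.~Ambainis, M.~Bavarian, Y.~Gao, J.~Mao, X.~Sun, and S.~Zuo.
Tighter relations between sensitivity and other complexity measures. In \emph{ICALP}, 2014.

\bibitem[BHT17]{BHT}
S.~Ben-David, P.~Hatami, and A.~Tal.
Low-sensitivity functions from unambiguous certificates. In \emph{ITCS}, 2017.

\bibitem[BIVW16]{BIVW}
A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson.
Bounded indistinguishability and the complexity of recovering secrets. In \emph{CRYPTO}, 2016.

\bibitem[BT17]{BT}
M.~Bun and J.~Thaler.
A nearly optimal lower bound on the approximate degree of $\mathsf{AC}^0$. In \emph{FOCS}, 2017.

\bibitem[GNS+16]{GNSTW}
P.~Gopalan, N.~Nisan, R.~A. Servedio, K.~Talwar, and A.~Wigderson.
Smooth Boolean functions are easy: efficient algorithms for low-sensitivity functions. In \emph{ITCS}, 2016.

\bibitem[GSTW16]{GSTW}
P.~Gopalan, R.~A. Servedio, A.~Tal, and A.~Wigderson.
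Degree and sensitivity: tails of two distributions. arXiv:1604.07432, 2016.

\bibitem[Hua19]{Huang}
H.~Huang.
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Annals of Mathematics}, 190(3):949--955, 2019.

\bibitem[KKWY26]{KKWY}
R.~Kothari, M.~Kovacs-Deak, D.~Wang, and R.~Z. Yang.
Rational degree is polynomially related to degree. arXiv:2601.08727, 2026.

\bibitem[KP97]{KP}
M.~Krause and P.~Pudl\'ak.
On the computational power of depth-2 circuits with threshold and modulo gates. \emph{Theoretical Computer Science}, 174:137--156, 1997.

\bibitem[LS09]{LS}
N.~Linial and A.~Shraibman.
Learning complexity vs communication complexity. \emph{Combinatorics, Probability and Computing}, 18:227--245, 2009.

\bibitem[Nis91]{Nisan91}
N.~Nisan.
CREW PRAMs and decision trees. \emph{SIAM Journal on Computing}, 20(6):999--1007, 1991.

\bibitem[Nis93]{Nisan93}
N.~Nisan.
The communication complexity of threshold gates. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, 1993.

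\bibitem[Ope26]{OpenAI}
OpenAI.
A superquadratic separation between sensitivity and block sensitivity. Preprint, github.com/openai/math, September 2026.

\bibitem[Pab26]{Pabbaraju}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon-Saks-Seymour. arXiv:2608.02533, 2026.

\bibitem[Rub95]{Rubinstein}
D.~Rubinstein.
Sensitivity vs.\ block sensitivity of Boolean functions. \emph{Combinatorica}, 15:297--299, 1995.

\bibitem[Sha79]{Shamir}
A.~Shamir.
How to share a secret. \emph{Communications of the ACM}, 22(11):612--613, 1979.

\bibitem[She09]{She09}
A.~A. Sherstov.
Separating $\mathsf{AC}^0$ from depth-2 majority circuits. \emph{SIAM Journal on Computing}, 38(6):2113--2129, 2009.

\bibitem[She11]{She11}
A.~A. Sherstov.
The pattern matrix method. \emph{SIAM Journal on Computing}, 40(6):1969--2000, 2011.

\bibitem[She18]{She18}
A.~A. Sherstov.
Breaking the Minsky--Papert barrier for constant-depth circuits. \emph{SIAM Journal on Computing}, 47(5):1809--1857, 2018.

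\bibitem[She22]{She22}
A.~A. Sherstov.
The approximate degree of DNF and CNF formulas. In \emph{STOC}, 2022.

\bibitem[SW19]{SW}
A.~A. Sherstov and P.~Wu.
Near-optimal lower bounds on the threshold degree and sign-rank of $\mathsf{AC}^0$. In \emph{STOC}, 2019.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:dnf}]
Apply Theorem~\ref{thm:sherstov} with $k_0=\lceil K^{1+\delta/2}\rceil$ and with $\delta/(2+\delta)$ in place of $\delta$. Let $F_0=\neg C$, a DNF of width at most $w_0$. The space of polynomials of degree less than $K$ is disjoint from the polyhedron
\[ \big\{p:\zo^{k_0}\to\R\ :\ |p|\le1/3\text{ on }F_0^{-1}(1),\ \ p\ge2/3\text{ on }F_0^{-1}(0)\big\}. \]
By Farkas' lemma, some $\Psi\equiv_K0$ has $\langle\Psi,p\rangle>0$ throughout this polyhedron. This forces $\Psi\ge0$ on $F_0^{-1}(0)$, and
\[ 2\sum_{F_0(x)=0}\Psi(x)>\sum_{F_0(x)=1}|\Psi(x)|. \]
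Since $\Psi$ has mass zero, we may scale it so that its positive and negative parts are distributions $\Psi_0$ and $\Psi_1$. Then $\Psi_1$ is supported on $F_0^{-1}(1)$. With $a=\Pr_{\Psi_0}[F_0=0]$, the last inequality reads $2a>2-a$, so $a>2/3$.

We now re-encode the input. Let $b=\lceil\log_2(2k_0)\rceil$, and give the $2k_0$ literals distinct \emph{codes}, each a $b$-element subset of $[2b]$. The variables of $F$ form $k_0+K$ groups of size $2b$. A literal is \emph{shown} if some group has ones at all positions of its code. Let $F=1$ when all literals of some term of $F_0$ are shown. This is a monotone DNF of width at most $w_0b$. It has $k=2b(k_0+K)$ variables, and $K\le k\le K^{1+\delta}$ for large $K$.

Given $B$ with $|B|<K$, choose $k_0$ groups that avoid $B$. Encode $x\in\zo^{k_0}$ by writing in the $i$th chosen group the indicator of the code of whichever of $x_i,\neg x_i$ is true. Write zeros elsewhere. No code contains another, so exactly the true literals are shown, and $F$ takes the value $F_0(x)$. Each bit of the encoding is an affine function of $x$. The images $\Phi_0,\Phi_1$ of $\Psi_0,\Psi_1$ therefore satisfy $\Phi_0\equiv_K\Phi_1$ and have the other required properties.
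\end{proof}

\end{document}
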